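# Null configurations of point charges and the Bahri–Xu inequality for six points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri and Xu conjectured an inequality which controls the interaction of $p$ bubbles of arbitrary signs in the Yamabe problem. It was known for $p\le5$ and for collinear points. We prove it for $p=6$, in every dimension and for every Riesz exponent. The obstruction to the inequality is a system of charges whose potential and field vanish at every charge. We show that such a system has at least $d+5$ points if it lies on no sphere or affine subspace of dimension less than $d$. We also reduce the case $p=7$ to one planar problem. The conjecture for arbitrary $p$ is not settled here.

## 1. Introduction and statement of results

Consider the Yamabe equation
$$-\Delta w=|w|^{4/(n-2)}w\qquad\text{in }\mathbb R^n,\ n\ge3,$$
and a signed sum of $p$ standard bubbles with distinct centers $x_i$ and small scales $\delta_i$. To leading order, its interaction energy is a multiple of $u^TAu$. Here $u_i=\pm\delta_i^{(n-2)/2}$, $\tau=n-2$, and
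$$A_{ij}:=|x_i-x_j|^{-\tau}\quad(i\ne j),\qquad A_{ii}:=0 .$$
If all signs agree, the derivatives of this form with respect to the scales control the interaction. If they do not, cancellations occur and the centers must be moved as well.

In their study of sign-changing solutions on $\mathbb S^3$, where $\tau=1$, Bahri and Xu [2] conjectured that
$$|Au|^2+\max_{i}\Big|u^T\frac{\partial A}{\partial x_i}u\Big|\ \ge\ c\sum_{i\ne j}\frac{u_j^2}{|x_i-x_j|^2}\tag{1.1}$$
for all $u\in\mathbb R^p$ and all distinct points $x_i$, with $c>0$ independent of both. They verified this for $p\le3$. Chen, Ge, Jia and Lu [3] considered points in $\mathbb R^m$, and proved (1.1) for $m=1$ and every $p$, and for $p=4,5$ and every $m$. To our knowledge, no further case is known.

Our aim is to settle the next case. We allow any $\tau>0$, so the kernel of the Yamabe equation is covered in every dimension. Given $p\ge2$ distinct points $x_i\in\mathbb R^m$ and charges $u_i\in\mathbb R$, set
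$$\phi_i(x):=\sum_{j\ne i}\frac{u_j}{|x-x_j|^{\tau}},\qquad \rho_i:=\min_{j\ne i}|x_i-x_j| .$$

**Theorem 1.1.** *Let $\tau>0$ and $2\le p\le6$. There exists $c=c(\tau,p)>0$ such that, for every $m\ge1$, all distinct $x_1,\dots,x_p\in\mathbb R^m$ and all $u\in\mathbb R^p$,*
$$\sum_{i=1}^p\phi_i(x_i)^2+\sum_{i=1}^p\rho_i^{1-\tau}\,|u_i\nabla\phi_i(x_i)|\ \ge\ c\sum_{i=1}^p\frac{u_i^2}{\rho_i^{2\tau}} .\tag{1.2}$$

Since $(Au)_i=\phi_i(x_i)$ and $u^T\frac{\partial A}{\partial x_i}u=2u_i\nabla\phi_i(x_i)$, inequality (1.2) with $\tau=1$ is (1.1), up to the value of the constant. This gives the following result.

**Corollary 1.2.** *The Bahri–Xu conjecture is true for six points, in every dimension.*

We call $(x_i,u_i)_{i=1}^p$ a *null configuration* if $p\ge2$, every $u_i\neq0$, and
$$\phi_i(x_i)=0,\qquad \nabla\phi_i(x_i)=0,\qquad i=1,\dots,p.\tag{1.3}$$
Its *dimension* $d$ is the least dimension of an affine subspace or a round sphere containing all the points. A null configuration clearly violates (1.2), and we will see that there is no other obstruction. The next theorem holds for any number of points.

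**Theorem 1.3.** *Every null configuration with $p$ points and dimension $d$ has the following properties.*

*(i) $p\ge d+5$.*

*(ii) If $d=1$, then $\binom{\lfloor p/2\rfloor}{2}\ge2^{\tau+2}$. In particular, $p\ge8$.*

*(iii) If $\tau=1$, $d=2$ and exactly two of the charges are negative, then $p\ge15$.*

**Corollary 1.4.** *The Bahri–Xu conjecture holds for $p=7$, in every dimension, if and only if there is no null configuration in $\mathbb R^2$, with $\tau=1$, made of three negative and four positive charges.*

We do not decide this last question, and (1.1) remains open for $p\ge7$. Theorem 1.1 cannot hold for $p=9$ and all exponents; see Remark 4.2.

The main difficulty with six points is that they need not lie on a circle, so the one-dimensional case does not suffice. We pass to a dual configuration. The equations (1.3) produce a symmetric matrix of rank at most $p-d-2$, which we write as a Gram matrix. Its vectors solve a system of the same type as (1.3), for an inner product which may be indefinite. If the rank is at most two, this dual system is a problem in one real variable, and we exclude it by counting zeros.

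We close with the origin of the tools. The reduction of (1.1) to a system of equations is due to Chen, Ge, Jia and Lu [3]; we prove the version we need for general $\tau$. The matrix just mentioned is a conformal analogue of the stress matrices of rigidity theory [4] and of those used for Dziobek central configurations [7]. The zero count follows the classical argument for totally positive kernels; see [6]. The Pfaffians in Section 4 were introduced by Albouy and Moeckel [1], and Ferrario [5] proved their positivity up to order six for every exponent. We include a short independent estimate for them.

## 2. Compactness for the interaction inequality

A charge may escape to infinity and leave a constant potential behind. So, for $v\in\mathbb R$, we consider the system
$$\phi_i(x_i)+v=0,\qquad\nabla\phi_i(x_i)=0,\qquad i=1,\dots,p,\tag{2.1}$$
with $p\ge2$ distinct points and nonzero charges. If $x_j\ne0$, we write
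$$x_j^*:=x_j/|x_j|^2,\qquad u_j^*:=u_j|x_j|^{-\tau}.$$

**Lemma 2.1.** *Assume that $x_j\neq0$ for all $j$.*

*(i) If $(x_j,u_j)$ is a null configuration, so is $(x_j^*,u_j^*)$.*

*(ii) If $(x_j,u_j)$ solves (2.1) with $v\ne0$, then $\sum_j u_j=0$ and $\sum_j u_jx_j=0$. Moreover, $(x_j^*,u_j^*)$ together with a charge $v$ at the origin is a null configuration.*

*(iii) If $(x_j,u_j)$ together with a charge $v$ at the origin is a null configuration, then $(x_j^*,u_j^*)$ solves (2.1).*

*Proof.* For $y\ne0$ and $y^*=y/|y|^2$ we have $|y-x_j^*|=|y|\,|y^*-x_j|/|x_j|$. Therefore,
$$\sum_{j\ne i}\frac{u_j^*}{|y-x_j^*|^\tau}+\frac{v}{|y|^\tau}=\frac{\phi_i(y^*)+v}{|y|^{\tau}} .$$
So the left-hand side and its gradient vanish at $x_i^*$ if and only if the $i$-th equations of (2.1) hold. As the transformation is an involution, this proves (i), (iii), and the conditions at the points $x_i^*$ in (ii).

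For any vector field $\xi$,
$$\sum_iu_i\,\xi(x_i)\cdot\nabla\phi_i(x_i)=-\tau\sum_{i<j}u_iu_j\frac{(x_i-x_j)\cdot(\xi(x_i)-\xi(x_j))}{|x_i-x_j|^{\tau+2}} ,$$
and the left-hand side vanishes under (2.1). Taking $\xi(x)=x$ gives
$$0=\sum_i u_i\phi_i(x_i)=-v\sum_i u_i .$$
The field $\xi(x)=2(b\cdot x)x-|x|^2b$ satisfies
$$(x-y)\cdot(\xi(x)-\xi(y))=(b\cdot x+b\cdot y)|x-y|^2 .$$
It gives $0=\sum_i u_i(b\cdot x_i)\phi_i(x_i)=-v\,b\cdot\sum_i u_ix_i$ for every $b$. Finally, the potential of $(x_j^*,u_j^*)$ at the origin is $\sum_j u_j$, and its gradient there is $\tau\sum_j u_jx_j$. Both vanish, which completes (ii). ∎

Null configurations are also invariant under similarities and under multiplication of all charges by a nonzero constant. By (i), a null configuration of dimension $d$ can be transformed into one in $\mathbb R^d$, without changing the signs of its charges. Indeed, if it lies on a sphere, we invert about a point of the sphere which carries no charge.

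**Proposition 2.2.** *If there is no null configuration with at most $p$ points, then (1.2) holds with a constant depending only on $\tau$ and $p$.*

*Proof.* Restricting to the affine span of the points, we may take $m=p$. Suppose that the statement is false. Then there is a sequence of configurations, whose index we omit, such that $\max_i|u_i|\rho_i^{-\tau}=1$ and the left-hand side of (1.2) tends to $0$. We pass to subsequences freely.

Let $I$ be the nonempty set of indices for which $|u_i|\rho_i^{-\tau}$ has a positive limit. We may assume that $1\in I$ and that $\rho_1\le\rho_i$ for all $i\in I$. Every term of (1.2) is invariant under translations and under $(x,u)\mapsto(\lambda x,\lambda^\tau u)$. So we normalize $x_1=0$ and $\rho_1=1$.

Let $J$ be the set of $j\in I$ for which $x_j$ stays bounded. For $j\in J$ we have $1\le\rho_j\le\max\{1,|x_j|\}$. Hence these points converge to distinct limits and their charges converge to nonzero limits.

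If $j\in I\smallsetminus J$, then $|x_j|\to\infty$ and $|u_j|\le\rho_j^\tau\le|x_j|^\tau$. On bounded sets, the total potential of these charges converges in $C^1$ to a constant $v$, and $v=0$ if $I=J$.

If $j\notin I$ and $k\neq j$, the contribution of $u_j$ to $\phi_k(x_k)$ is at most $|u_j|\rho_j^{-\tau}\to0$ in absolute value. Its contribution to $\nabla\phi_k(x_k)$ is at most $\tau|u_j|\rho_j^{-\tau}/\rho_k$, which tends to $0$ if $k\in J$.

It follows that the limits of $(x_j,u_j)_{j\in J}$ satisfy the equations (2.1). If $J=\{1\}$, these equations give $v=0$. Let $x_k$ be a nearest neighbor of $x_1$. Then $|x_k|=1$, so $k\notin I$, and $\phi_k(x_k)\to\lim u_1\ne0$. This is a contradiction.

Hence $|J|\ge2$. If $v=0$, the limit is a null configuration with at most $p$ points. If $v\ne0$, then $|J|\le p-1$. After a translation, Lemma 2.1(ii) yields a null configuration with $|J|+1\le p$ points. Both cases contradict the hypothesis. ∎

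## 3. The dual configuration

Fix a null configuration. Since $Au=0$, and $A$ is invertible for $p=2,3$, we have $p\ge4$. Define a symmetric matrix $B$ by
$$B_{ij}:=|x_i-x_j|^{-\tau-2}\quad(i\ne j),\qquad B_{ii}:=-\frac1{u_i}\sum_{j\ne i}B_{ij}u_j ,$$
and set $\sigma:=2/(\tau+2)$ and $\kappa:=\operatorname{rank}B\ge1$. Write
$$B_{ij}=\langle y_i,y_j\rangle,$$
where $y_1,\dots,y_p$ span $\mathbb R^\kappa$ and $\langle\cdot,\cdot\rangle$ is a nondegenerate symmetric bilinear form. Note that $\langle y_i,y_j\rangle>0$ whenever $i\ne j$.

**Proposition 3.1.** *We have $\kappa\le p-d-2$, and*
$$\sum_{j\ne k}u_j\,\langle y_j,y_k\rangle^{-\sigma}\,y_j=0,\qquad k=1,\dots,p.\tag{3.1}$$

*Proof.* The definition of $B_{ii}$ and the equations (1.3) say that, for every $i$,
$$\sum_jB_{ij}u_j=0,\qquad\sum_jB_{ij}u_j(x_j-x_i)=0,\qquad\sum_jB_{ij}u_j|x_j-x_i|^2=0 .$$
Let $\mathcal Q$ be the $(m+2)$-dimensional space of functions $q(x)=\alpha+b\cdot x+\gamma|x|^2$. Expanding $q$ about $x_i$, we obtain
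$$\sum_jB_{ij}\,u_j\,q(x_j)=0\qquad\forall q\in\mathcal Q,\quad i=1,\dots,p.\tag{3.2}$$

Let $r$ be the rank of the map $q\mapsto(q(x_1),\dots,q(x_p))$. As all $u_j\ne0$, (3.2) gives $\kappa\le p-r$.

The kernel of this map has dimension $m+2-r$. If it consists of affine functions, their common zero set is an affine subspace of dimension $r-2$. Otherwise, its affine elements cut out an affine subspace of dimension $r-1$, and one further element cuts out a sphere of dimension $r-2$ in it. The radius is positive because the sphere contains all the $x_j$. In both cases $d\le r-2$, and so $\kappa\le p-d-2$.

Now take $q(x)=|x-x_k|^2$ in (3.2). Then $q(x_k)=0$ and $q(x_j)=B_{jk}^{-\sigma}$ for $j\ne k$. Hence the vector in (3.1) is orthogonal to every $y_i$, and so it vanishes. ∎

We need the following version of Descartes' rule of signs.

**Lemma 3.2.** *Let $\sigma>0$, $\varepsilon=\pm1$ and $s_1<\dots<s_N$. Let $C_1,\dots,C_N$ be a sequence of nonzero numbers with $S$ changes of sign. Then*
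$$f(t):=\sum_{l=1}^NC_l\,(1+\varepsilon s_lt)^{-\sigma}$$
*has at most $S$ distinct zeros in the interval $\mathcal I:=\{t:1+\varepsilon s_lt>0\text{ for all }l\}$.*

*Proof.* We argue by induction on $S$, for all $\sigma>0$ at once. The case $S=0$ is clear. If $C_kC_{k+1}<0$, choose $\theta\in(s_k,s_{k+1})$. Then $1+\varepsilon\theta t>0$ on $\mathcal I$, and
$$\frac{d}{dt}\big[(1+\varepsilon\theta t)^\sigma f(t)\big]=\sigma\varepsilon\,(1+\varepsilon\theta t)^{\sigma-1}\sum_{l=1}^NC_l(\theta-s_l)(1+\varepsilon s_lt)^{-\sigma-1}.$$
The coefficients $C_l(\theta-s_l)$ have $S-1$ changes of sign, so Rolle's theorem gives the claim. ∎

**Proposition 3.3.** *$\kappa\ge3$.*

*Proof.* Arguing by contradiction, assume that $\kappa\le2$.

*Step 1: some $y_k$ satisfies $\langle y_k,y_k\rangle>0$.* This is clear if the form is positive definite. It cannot be negative definite, because a Euclidean space of dimension at most two does not contain four vectors with pairwise negative products.

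If the form is indefinite, we choose coordinates $y=(\xi,\eta)$ in which $\langle y,y'\rangle=\xi\eta'+\eta\xi'$. The set $\{\langle y,y\rangle\le0\}$ is the union of two closed quadrants, and two vectors in the same quadrant have nonpositive product. So this set contains $y_j$ for at most two indices $j$, and the claim follows.

*Step 2: reduction to one variable.* Let $e_0$ be the normalization of the vector found in Step 1. Then $\lambda_j:=\langle y_j,e_0\rangle>0$ for every $j$. Set $v_j:=u_j\lambda_j^{1-\sigma}\ne0$.

If $\kappa=1$, then (3.1) reads $\sum_{j\ne k}v_j=0$ for all $k$. This forces every $v_j$ to vanish, which is impossible.

So $\kappa=2$. Choose $e_1$ orthogonal to $e_0$ with $\langle e_1,e_1\rangle=\varepsilon=\pm1$, and write $y_j=\lambda_j(e_0+t_je_1)$. The $t_j$ are not all equal, and
$$1+\varepsilon t_jt_k>0\qquad\text{if }j\ne k.\tag{3.3}$$
Equation (3.1) becomes
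$$\sum_{j\ne k}v_j\,(1+\varepsilon t_jt_k)^{-\sigma}\,(1,t_j)=(0,0).$$
We relabel so that $t_1=\min_j t_j$, and set $c_j:=v_j(t_j-t_1)$. Then
$$\sum_{j\ne k}c_j\,(1+\varepsilon t_jt_k)^{-\sigma}=0,\qquad k=1,\dots,p.\tag{3.4}$$

*Step 3: counting zeros.* Let $s_1<\dots<s_N$, with $N\ge1$, be the distinct values of the $t_j$ which exceed $t_1$. Set $C_l:=\sum_{t_j=s_l}c_j$, and define $f$ and $\mathcal I$ as in Lemma 3.2. By (3.3), $t_1\in\mathcal I$. Equation (3.4) with $k=1$ gives
$$f(t_1)=0.\tag{3.5}$$
We claim that every $C_l$ is nonzero, and that there are points $t_1<z_1<\dots<z_N$ in $\mathcal I$ such that $f(z_l)$ has the sign of $C_l$.

Suppose first that $1+\varepsilon s_l^2>0$. Then $s_l\in\mathcal I$ by (3.3). For each $k$ with $t_k=s_l$, equation (3.4) gives
$$f(s_l)=c_k\,(1+\varepsilon s_l^2)^{-\sigma}.$$
So all these $c_k$ are equal. As they are nonzero, $C_l$ is nonzero and has the sign of $f(s_l)$. We take $z_l:=s_l$.

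Suppose now that $1+\varepsilon s_l^2\le0$. Then $\varepsilon=-1$ and $|s_l|\ge1$. If $s_l\le-1$, we would have $t_1s_l>1$, contradicting (3.3). Hence $s_l\ge1$. Fix $k$ with $t_k=s_l$. By (3.3),
$$t_j<1/s_l\le1\qquad\text{for all }j\ne k.$$
Therefore $l=N$, $C_N=c_k\ne0$, and $1/s_N$ is the right endpoint of $\mathcal I$. As $t\uparrow1/s_N$, the last term of $f$ tends to infinity with the sign of $C_N$, while the other terms stay bounded. We take $z_N<1/s_N$ close enough to this endpoint. This proves the claim.

Let $S$ be the number of changes of sign of $(C_l)$. By the claim, $f$ has at least $S$ zeros in $\mathcal I$ to the right of $t_1$. Together with (3.5), this gives $S+1$ zeros, contradicting Lemma 3.2. ∎

*Proof of Theorem 1.3(i).* Propositions 3.1 and 3.3 yield $3\le\kappa\le p-d-2$. ∎

## 4. Configurations on a line and in the plane

For real numbers $x_1<\dots<x_p$, let $K$ be the skew-symmetric matrix with $K_{ij}:=(x_j-x_i)^{-\tau-1}$ for $i<j$.

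**Lemma 4.1.** *If $p=2k$ and $\binom k2<2^{\tau+2}$, then $\operatorname{Pf}K>0$.*

*Proof.* For a perfect matching $M$ of $\{1,\dots,2k\}$, let $L(M):=\prod_{\{i,j\}\in M}|x_i-x_j|$. Then
$$\operatorname{Pf}K=\Sigma_+-\Sigma_-,$$
where $\Sigma_\pm$ is the sum of $L(M)^{-\tau-1}$ over the matchings of sign $\pm$.

Matchings without crossings are positive. So in each negative matching $M$ we may select two pairs $\{a,c\}$, $\{b,e\}$ with $a<b<c<e$. Replacing them by $\{a,b\},\{c,e\}$, or by $\{a,e\},\{b,c\}$, we obtain matchings $M'$ and $M''$. Each differs from $M$ by a transposition, so both are positive. The identity
$$(x_c-x_a)(x_e-x_b)=(x_b-x_a)(x_e-x_c)+(x_e-x_a)(x_c-x_b)$$
gives $L(M)=L(M')+L(M'')$. By convexity,
$$L(M)^{-\tau-1}\le2^{-\tau-2}\big(L(M')^{-\tau-1}+L(M'')^{-\tau-1}\big).$$
A given positive matching arises in this way at most $\binom k2$ times, because $M$ is determined by the two pairs which were modified. Therefore $\Sigma_-\le\binom k2\,2^{-\tau-2}\,\Sigma_+<\Sigma_+$. ∎

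*Proof of Theorem 1.3(ii).* We may assume that the points are real numbers $x_1<\dots<x_p$. Then (1.3) reads
$$\sum_jK_{ij}u_j=0,\qquad \sum_jK_{ij}(x_j-x_i)u_j=0,\qquad i=1,\dots,p.$$
So $\ker K$ contains the linearly independent vectors $(u_j)$ and $(x_ju_j)$.

Let $k:=\lfloor p/2\rfloor$. If $\binom k2<2^{\tau+2}$, Lemma 4.1 applied to the first $2k$ points gives $\operatorname{rank}K\ge2k\ge p-1$, a contradiction. Hence $\binom k2\ge2^{\tau+2}>4$, and so $k\ge4$. ∎

*Proof of Theorem 1.1.* A null configuration has at least four points, so $d\ge1$. If $d=1$, then $p\ge8$ by Theorem 1.3(ii). If $d\ge2$, then $p\ge7$ by Theorem 1.3(i). Thus there is no null configuration with at most six points, and the result follows from Proposition 2.2. ∎

*Proof of Theorem 1.3(iii).* We may assume that the configuration lies in $\mathbb R^2$. We send one of the negative charges to infinity by means of Lemma 2.1(iii). After translating, and rescaling the points and the charges, we obtain a solution of (2.1) with $v=-1$. It consists of a charge $-1$ at the origin and of positive charges $q_i$ at points $a_1,\dots,a_k$, where $k=p-2\ge5$. By Lemma 2.1(ii), $\sum_i q_i=1$.

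Setting $\psi_i(x):=\sum_{j\ne i}q_j|x-a_j|^{-1}$, we have
$$\psi_i(a_i)=1+\frac1{|a_i|},\qquad\nabla\psi_i(a_i)=-\frac{a_i}{|a_i|^3}.$$
Hence,
$$1-\frac1{|a_i|}=\psi_i(a_i)+2a_i\cdot\nabla\psi_i(a_i)=\sum_{j\ne i}q_j\,\frac{|a_j|^2-|a_i|^2}{|a_i-a_j|^3}.$$
The right-hand side is nonpositive when $|a_i|$ is maximal, and nonnegative when $|a_i|$ is minimal. It follows that $|a_i|=1$, $\psi_i(a_i)=2$ and $|\nabla\psi_i(a_i)|=1$ for all $i$.

So the $a_i$ are the vertices of a convex $k$-gon. At some vertex $a_i$, the interior angle is at most $\pi-2\pi/k$. Projecting $\nabla\psi_i(a_i)$ onto the inner bisector and using the Cauchy–Schwarz inequality, we get
$$1\ \ge\ \sin\frac\pi k\,\sum_{j\ne i}\frac{q_j}{|a_i-a_j|^2}\ \ge\ \sin\frac\pi k\ \frac{\psi_i(a_i)^2}{\sum_{j\ne i}q_j}\ >\ 4\sin\frac\pi k .$$
Since $\sin(\pi/12)>1/4$, this implies $k\ge13$. ∎

*Proof of Corollary 1.4.* A null configuration with seven points violates (1.1).

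Conversely, assume that (1.1) fails for $p=7$. By Proposition 2.2 there is a null configuration with at most seven points. By Theorem 1.3(i) and (ii), it has exactly seven points and $d=2$, so we may take it in $\mathbb R^2$.

Each sign occurs at least twice, since otherwise some $\phi_i(x_i)$ would be a sum of terms of one sign. Replacing $u$ by $-u$ if necessary, there are either two or three negative charges. The first possibility is excluded by Theorem 1.3(iii). ∎

**Remark 4.2.** There is an exponent for which (1.2) fails with nine points in the plane. The function
$$g(\tau):=\sum_{j=1}^6\Big(2\sin\frac{\pi j}7\Big)^{-\tau}$$
tends to $6$ as $\tau\to0$. It tends to infinity as $\tau\to\infty$, because $2\sin(\pi/7)<1$. So we may choose $\tau$ with $g(\tau)=14$.

Place unit charges at the seventh roots of unity and a charge $-7$ at the origin, and take $v=-7$. At the origin, the total potential is $7+v=0$, and the gradient vanishes by symmetry. At each root of unity, the total potential is $g(\tau)-14=0$ and the radial derivative is $-\frac\tau2g(\tau)+7\tau=0$. The tangential derivative vanishes by symmetry. So (2.1) holds, and Lemma 2.1(ii), after a translation, produces a null configuration with nine points.

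Thus the largest $p_0$ such that (1.2) holds for all $p\le p_0$ and all $\tau>0$ is $6$, $7$ or $8$.
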